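\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Perfect Phylogeny in Linear Time]{Beyond the Four Gamete Condition: Perfect Phylogeny on $r$ State Characters in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the perfect phylogeny problem for $n$ taxa and $m$ characters with at most $r$ states each. Our main result is a deterministic algorithm that constructs a perfect phylogeny, or determines that there is none, in time $O(r^8n(m+2^r))$. For every fixed $r$ this is linear in the size of the input, which was previously known only for binary characters. The best earlier bound for general $r$, due to Kannan and Warnow (1997), is $O(4^rnm^2)$.

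The algorithm rests on a structure theorem for the partitions of the taxa that can occur at a vertex of a perfect phylogeny. The same theorem shows that every set of $r$ state characters contains at most $r^4n$ characters having exactly the same perfect phylogenies. In particular, minimal obstruction sets have size linear in the number of taxa, which is the correct order for every fixed $r\geq 8$.
\end{abstract}

\maketitle

\section{Introduction}

A phylogeny explains the differences among a set of observed sequences by placing them at the leaves of a tree and assigning mutations to its edges. The simplest explanations are those in which no state of any character arises twice. Such a tree is called a \emph{perfect phylogeny}. For binary characters it is the history predicted by the infinite sites model of population genetics, and for characters with more states it is the history predicted by the infinite alleles model. Nucleotides, amino acids, microsatellites and morphological traits all give characters with more than two states.

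For binary data the problem is settled by the following classical result.

\begin{theorem}[Splits Equivalence Theorem, Four Gamete Condition \cite{Bu71,EJM76}]
A set of binary characters has a perfect phylogeny if and only if each pair of them omits at least one of the combinations $00$, $01$, $10$, $11$.
\end{theorem}

Thus binary data without a perfect phylogeny always has a small witness. Moreover, Gusfield \cite{Gu91} showed that binary data on $n$ taxa and $m$ characters can be tested in time $O(nm)$, proportional to the size of the input.

Lam, Gusfield and Sridhar \cite{LGS} asked what replaces this test for characters with $r$ states, and how large a witness must be. They proved that for three states it suffices to examine all triples of characters. Habib and To \cite{HT11} and Shutters, Vakati and Fern\'andez-Baca \cite{SVF12} showed that $r$ characters do not suffice when $r\geq 4$. Van Iersel, Jones and Kelk \cite{IJK19} then showed that for $r\geq 8$ no bounded number of characters suffices.

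The algorithmic side of the binary theory has also resisted generalization. For general $r$, the fastest known algorithm has been that of Kannan and Warnow \cite{KW97}, with running time $O(4^rnm^2)$. Whether time $O(4^rnm)$ is possible, or even $O(f(r)\,nm)$ for some function $f$, is an open problem recorded in the surveys of Fern\'andez-Baca \cite{FB01} and Jansson \cite{Ja08}. To our knowledge, no $O(nm)$ algorithm was known even for three states.

We show that a linear time test exists for every number of states, including those for which no test on subsets of bounded size exists. Specifically, we
\begin{enumerate}
\item prove that the partitions of the taxa that can occur at a vertex of a perfect phylogeny are all coarsenings of at most $2rn$ partitions of a simple form (Section \ref{sec:structure}),
\item deduce that at most $r^4n$ of the characters determine all perfect phylogenies, and hence bound the size of minimal obstruction sets (Section \ref{sec:obstruction}), and
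\item give a deterministic algorithm for the perfect phylogeny problem with running time $O(r^8n(m+2^r))$ (Sections \ref{sec:test} and \ref{sec:implementation}).
\end{enumerate}

\section{Perfect Phylogenies and Legal Partitions}\label{sec:prelim}

The input is an $n\times m$ matrix with entries in $\{0,\ldots,r-1\}$, where $n,r\geq2$. Its rows form the set $S$ of \emph{taxa} and its columns form the collection $\cC$ of \emph{characters}. We regard a character as a partition of $S$ into at most $r$ nonempty sets, called its \emph{states}.

A tree $T$ with leaf set $S$ is a \emph{perfect phylogeny} for $\cC$ if, for each character, the subtrees spanned by its states are pairwise vertex disjoint. Equivalently, the internal vertices can be labeled by sequences so that the vertices carrying any given state induce a connected subtree. We call $\cC$ \emph{compatible} if it has a perfect phylogeny. An \emph{obstruction set} is an incompatible subset of $\cC$.

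Deciding compatibility is NP-complete when $r$ is unrestricted \cite{BFW92,St92}. Dress and Steel \cite{DS92} gave an $O(nm^2)$ algorithm for $r=3$, and Kannan and Warnow \cite{KW94} an $O(n^2m)$ algorithm for $r\leq4$. Agarwala and Fern\'andez-Baca \cite{AF94} gave the first polynomial algorithm for every fixed $r$, which was accelerated to $O(4^rnm^2)$ in \cite{KW97}. The following is our main theorem.

\begin{theorem}\label{thm:main}
Given $n$ taxa and $m$ characters with at most $r$ states each, a deterministic algorithm constructs a perfect phylogeny, or reports that none exists, in time $O(r^8n(m+2^r))$.
\end{theorem}

All implied constants in this paper are absolute. The bound is therefore $O(c^rnm)$ for each fixed $c>2$, and in particular $O(4^rnm)$. We use a unit cost random access machine with words of $O(r+\log(nm))$ bits, the length needed to address the tables of the algorithm.

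The algorithms of \cite{AF94,KW97} are dynamic programs that compare about $2^rm$ subsets of the taxa in pairs. Our approach is to show that, apart from one easily handled exception, the subsets that need to be combined lie together in one of $O(r^4n)$ tables of size at most $2^r$. We begin by recasting the framework of those two papers in terms of partitions.

A partition $P$ of $S$ \emph{cuts} a set if the set meets at least two parts of $P$. A \emph{$P$-set} is a union of parts of $P$, and a partition $Q$ \emph{coarsens} $P$ if all parts of $Q$ are $P$-sets. These terms apply to characters as well. For example, $Q$ coarsens a character $\chi$ exactly when it cuts no state of $\chi$.

\begin{definition}
A partition of $S$ is \emph{legal} if it cuts at most one state of each character. A set $A$ is \emph{legal} if $\emptyset\neq A\subsetneq S$ and $\{A,S\setminus A\}$ is legal. We say that $A$ \emph{cuts} the states cut by $\{A,S\setminus A\}$.
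\end{definition}

Every singleton is legal, and every coarsening of a legal partition is legal.

\begin{lemma}\label{lem:vertex}
A tree $T$ with leaf set $S$ is a perfect phylogeny if and only if, for every internal vertex $w$, the partition of $S$ given by the components of $T-w$ is legal.
\end{lemma}

\begin{proof}
An internal vertex lies in the subtree spanned by a state exactly when its partition cuts that state. A leaf lies only in the subtrees of the states containing it.
\end{proof}

\begin{definition}
Every singleton is \emph{good}. A larger set is \emph{good} if it is legal and is the disjoint union of two good sets.
\end{definition}

Note that the good sets are determined by the legal partitions.

\begin{lemma}\label{lem:basic}
Fix a taxon $x_0$.
\begin{enumerate}
\item[(a)] If $A_1,A_2$ are disjoint legal sets whose union $A$ is legal, then the partition $\{A_1,A_2,S\setminus A\}$ is legal.
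\item[(b)] If $P$ is a legal partition, every union of good parts of $P$, other than $\emptyset$ and $S$, is good.
\item[(c)] $\cC$ is compatible if and only if $S\setminus\{x_0\}$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two states of a character each meet at least two of the three parts, then some part meets both states. That part cuts both, contrary to its legality.

(b) Add the parts one at a time. Each partial union is legal because $P$ is.

(c) If $S\setminus\{x_0\}$ is good, its recursive decomposition is a rooted binary tree. Attaching $x_0$ to the root gives a perfect phylogeny by (a) and Lemma \ref{lem:vertex}. Conversely, root a perfect phylogeny at $x_0$. By Lemma \ref{lem:vertex}, (b) and induction from the leaves, the set of taxa below each vertex other than $x_0$ is good.
\end{proof}

The next lemma is a partial converse to (b). It is a form of the decomposition used in \cite{AF94,KW97} at a vertex whose label is completely determined.

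\begin{lemma}\label{lem:restrict}
Let $P$ be a legal partition and let $A$ be a good $P$-set. If no state cut by $P$ is contained in $A$, then every part of $P$ contained in $A$ is good.
\end{lemma}

\begin{proof}
Let $D\subseteq A$ be a part. We show by induction on $|B|$ that $B\cap D$ is good for every good set $B\subseteq A$ meeting $D$. The case $B=A$ is the lemma.

Let $s$ be a state cut by $B\cap D$, so $s$ meets $B$. If $P$ cuts $s$, then $s\not\subseteq A$, and hence $B$ cuts $s$. If $P$ does not cut $s$, then $s\subseteq D$, so $s$ meets $D\setminus B$, and again $B$ cuts $s$. Since $B$ is legal, it follows that $B\cap D$ is legal.

If $|B|=1$ we are done. Otherwise $B$ is the disjoint union of good sets $B_1,B_2$. By induction each $B_i\cap D$ is good or empty, so their legal union $B\cap D$ is good.
\end{proof}

\section{Structure of Legal Partitions for $r$ State Characters}\label{sec:structure}

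There can be exponentially many legal partitions. In this section we show that they have a short description, whether or not $\cC$ is compatible.

\begin{theorem}\label{thm:structure}
There is a family of at most $2rn$ partitions of $S$ such that
\begin{enumerate}
\item[(i)] each member either has at most $r$ parts or is legal, and
\item[(ii)] every legal partition coarsens some member.
\end{enumerate}
\end{theorem}

Let $P$ be a partition, $\chi$ a character and $s$ a state of $\chi$. Define $P[\chi,s]$ by starting from $P$ and repeatedly merging two parts that meet a common state of $\chi$ other than $s$. For any partition $Q$,
\begin{equation}\label{eq:child}
\begin{gathered}
Q\text{ coarsens }P[\chi,s]\text{ if and only if}\\
Q\text{ coarsens }P\text{ and cuts no state of }\chi\text{ other than }s.
\end{gathered}
\end{equation}

\begin{definition}
A \emph{branching tree} is a rooted tree whose nodes carry partitions of $S$, built as follows. The root carries the partition into singletons. A node carrying $P$ is
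\begin{itemize}
\item a \emph{small terminal} if $|P|\leq r$,
\item a \emph{large terminal} if $|P|>r$ and $P$ is legal, and
\item a \emph{branch node} otherwise.
\end{itemize}
Terminals have no children. At a branch node we choose a character $\chi$ having at least two states cut by $P$, called the \emph{branch character} of the node. The node has one child for each state $s$ of $\chi$, carrying $P[\chi,s]$.
\end{definition}

Each child has fewer parts than its parent, because some state other than $s$ is cut. The construction therefore stops. We fix a branching tree, and refer to nodes by their partitions when no confusion can result.

\begin{lemma}\label{lem:cover}
A partition that cuts at most one state of each branch character coarsens some terminal. If it cuts exactly one state of each branch character, then this terminal node is unique.
\end{lemma}

\begin{proof}
Such a partition $Q$ coarsens the root. Suppose it coarsens a branch node $P$ with character $\chi$. By \eqref{eq:child}, if $Q$ cuts no state of $\chi$ then it coarsens every child, and if it cuts the state $s$ then it coarsens the child $P[\chi,s]$ and no other. Descending from the root proves existence. Uniqueness follows because a partition coarsening a node also coarsens all its ancestors.
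\end{proof}

The branching tree may be deep, and its nodes have up to $r$ children. It is nevertheless small, for the following reason. Define the \emph{excess} of a partition by $e(P)=\max\{|P|-r,0\}$.

\begin{lemma}\label{lem:excess}
For every partition $P$ and character $\chi$,
\[
\sum_{s\in\chi}e(P[\chi,s])\leq e(P).
\]
\end{lemma}

\begin{proof}
Let $H$ be the bipartite graph whose vertices are the parts of $P$ and the states of $\chi$, with a part adjacent to a state when they intersect. Let $c$ be the number of components of $H$. Since $H$ has no isolated vertices, each component contains both a part and a state. In particular $c\leq r$.

The parts of $P[\chi,s]$ correspond to the components of $H-s$. Let $F$ be a spanning forest of $H$ with $c$ components. The graph $H-s$ has at least $c$ components, and it has no more components than $F-s$. Hence
\[
0\leq |P[\chi,s]|-c\leq \deg_F(s)-1.
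\]
The forest has $|P|+|\chi|-c$ edges, each incident with exactly one state. Summing over the states gives
\[
\sum_{s\in\chi}\bigl(|P[\chi,s]|-c\bigr)\leq |P|-c.
\]
Suppose $k$ of the partitions $P[\chi,s]$ have positive excess. If $k=0$ there is nothing to prove. Otherwise, retaining only their terms in the last sum, we find that their total excess is at most $|P|-c-k(r-c)\leq |P|-r$.
\end{proof}

\begin{lemma}\label{lem:size}
The branching tree has at most $2rn$ nodes. Fewer than $2n$ of them have more than $r$ parts, and at most $n$ are large terminals.
\end{lemma}

\begin{proof}
We claim that the subtree rooted at a node of excess $e\geq1$ contains at most $2e-1$ nodes of positive excess. Use induction, and let $k$ be the number of children of positive excess. If $k=0$, the count is $1$. If $k=1$, that child has excess at most $e-1$, and the count is at most $1+2(e-1)-1$. If $k\geq2$, the count is at most $1+2e-k$ by Lemma \ref{lem:excess}. This proves the claim.

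The root has excess less than $n$, so at most $2n-1$ nodes have more than $r$ parts. Only these nodes can have children, so there are at most $1+r(2n-1)\leq 2rn$ nodes. Finally, Lemma \ref{lem:excess} shows that the total excess of the terminals is at most that of the root, and each large terminal contributes at least one.
\end{proof}

By Lemmas \ref{lem:cover} and \ref{lem:size}, the terminals form the family required in Theorem \ref{thm:structure}.

\begin{example}
Consider Fitch's three state characters (see \cite{LGS,IJK19})
\[
a=12|34|5,\qquad b=15|24|3,\qquad c=1|23|45.
\]
Branching on $a$ gives the small terminal $12|34|5$ and the nodes $1|2|34|5$ and $12|3|4|5$. Branching on $b$ at both of these gives the remaining terminals
\[
1|234|5,\quad 15|2|34,\quad 15|234,\quad 124|3|5,\quad 125|3|4,\quad 1245|3.
\]
A legal pair of taxa must therefore be one of $12$, $34$, $15$, $35$, and of these only $15$ is legal. A good set of four taxa would contain a good pair, so $\{2,3,4,5\}$ is not good and the characters are incompatible.
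\end{example}

\section{Bounding Obstruction Sets for $r$ State Characters}\label{sec:obstruction}

All coarsenings of a large terminal are legal. We now show that a few characters suffice to decide which coarsenings of a small terminal are legal.

Let $P$ be any partition with at most $r$ parts. For each pair $\{a,b\}$ of distinct parts, define a multigraph $\Gamma_{ab}$ on the parts of $P$. It has an edge $cd$ labeled $\chi$ whenever $c\neq d$ and $\chi$ has distinct states $s,t$ such that $s$ meets both $a$ and $b$, and $t$ meets both $c$ and $d$. The pairs $\{a,b\}$ and $\{c,d\}$ may overlap or coincide. Choose a spanning forest $F_{ab}$ with the same components as $\Gamma_{ab}$. We call these the \emph{conflict forests} of $P$. Together they have at most $\binom r2(r-1)$ edges.

\begin{lemma}\label{lem:forest}
A coarsening $Q$ of $P$ is illegal if and only if there are a pair $\{a,b\}$ and an edge $cd$ of $F_{ab}$ such that $Q$ separates $a$ from $b$ and $c$ from $d$. In that case $Q$ cuts two states of the character labeling the edge.
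\end{lemma}

\begin{proof}
Given such an edge, $Q$ cuts the states $s$ and $t$ that define it. Conversely, suppose $Q$ cuts distinct states $s,t$ of a character. Then $Q$ separates two parts $a,b$ meeting $s$, and two parts $c',d'$ meeting $t$. Since $c'd'$ is an edge of $\Gamma_{ab}$, the forest $F_{ab}$ contains a path from $c'$ to $d'$. The ends of some edge of this path are separated by $Q$.
\end{proof}

Let $\cC'$ consist of the branch characters together with all characters that label an edge in a conflict forest of a small terminal.

\begin{theorem}\label{thm:subset}
The subset $\cC'\subseteq\cC$ has at most $r^4n$ characters, and has the same legal partitions and the same perfect phylogenies as $\cC$. In particular, every minimal obstruction set has at most $r^4n$ characters.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:size},
\[
|\cC'|\leq 2n+2rn\binom r2(r-1)=\bigl(2+r^2(r-1)^2\bigr)n\leq r^4n.
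\]
A partition legal for $\cC$ is legal for $\cC'$. Conversely, let $Q$ be legal for $\cC'$. By Lemma \ref{lem:cover} it coarsens a terminal $P$. If $P$ is large, then $P$ is legal for $\cC$, and so is $Q$. If $P$ is small, then $Q$ is legal for $\cC$ by Lemma \ref{lem:forest}. The statement about perfect phylogenies follows from Lemma \ref{lem:vertex}. Applying this with $\cC$ a minimal obstruction set gives the last assertion.
\end{proof}

For every $n\geq8$ divisible by four, van Iersel, Jones and Kelk \cite{IJK19} constructed $n-4$ incompatible characters on $n$ taxa, with at most eight states each, all of whose proper subsets are compatible. Together with Theorem \ref{thm:subset}, and since duplicating taxa does not affect compatibility, this gives the following.

\begin{corollary}
For each fixed $r\geq8$, the largest size of a minimal obstruction set of $r$ state characters grows linearly with the number of taxa.
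\end{corollary}

\section{The Marking Test}\label{sec:test}

We now turn the branching tree into a test for compatibility. Fix a taxon $x_0$, and let $\cD$ consist of $\cC'$ and the additional character $\{\{x_0\},S\setminus\{x_0\}\}$. A singleton state is never cut, so $\cD$ has the same legal partitions as $\cC$, and hence the same good sets. In this section the lemmas of Section \ref{sec:prelim} are applied to $\cD$.

A \emph{table} is a character of $\cD$ or a small terminal. There are $O(r^4n)$ tables, and each is a partition with at most $r$ parts. A \emph{candidate} is a $Q$-set for some table $Q$, or a part of a large terminal. The additional character ensures that $S\setminus\{x_0\}$ is a candidate.

A large terminal $P$ may have too many $P$-sets to list, but we need only one for each character. Let $\chi\in\cD$. Since $|P|>r$, the partition $P$ does not coarsen $\chi$. Being legal, it therefore cuts exactly one state of $\chi$. Define the \emph{core} $K(P,\chi)$ to be the union of the parts of $P$ that meet this state. Each part outside the core is a union of other states of $\chi$. Thus there are at most $r-1$ such parts, and they and the core are all $\chi$-sets.

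The test considers the candidates in order of increasing size. It \emph{marks} a candidate $A$ if $A$ is legal and at least one of the following holds:
\begin{enumerate}
\item[(M1)] $|A|=1$;
\item[(M2)] for some table $Q$, the set $A$ is the disjoint union of two marked $Q$-sets;
\item[(M3)] $A=K(P,\chi)$ for some large terminal $P$ and some $\chi\in\cD$, and all parts of $P$ contained in $A$ are marked.
\end{enumerate}

\begin{lemma}\label{lem:mark}
A candidate is marked if and only if it is good. Consequently, $\cC$ is compatible if and only if $S\setminus\{x_0\}$ is marked.
\end{lemma}

\begin{proof}
Marked sets are good by induction, using Lemma \ref{lem:basic}(b) for (M3).

For the converse, let $A$ be a good candidate, and assume all smaller good candidates are marked. By (M1) we may assume that $A$ is the disjoint union of good sets $A_1,A_2$. The partition $\pi=\{A_1,A_2,S\setminus A\}$ is legal by Lemma \ref{lem:basic}(a).

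\smallskip
\noindent{\bf Case I.} $\pi$ coarsens a table $Q$. Then $A_1$ and $A_2$ are $Q$-sets, hence candidates. They are marked, and (M2) applies.

\smallskip
\noindent{\bf Case II.} $\pi$ coarsens no table. By Lemma \ref{lem:cover}, it coarsens a large terminal $P$. Also, $\pi$ cuts a state of every character in $\cD$. This state must be the unique state of that character cut by $P$. Hence no state cut by $P$ is contained in $A_1$ or in $A_2$. Applying Lemma \ref{lem:restrict} to $A_1$ and to $A_2$, we find that all parts of $P$ contained in $A$ are good. There are at least two of these parts, so they are smaller than $A$ and are marked.

We claim that $A$ is a $\chi$-set for some $\chi\in\cD$. Suppose not. Then $\{A,S\setminus A\}$ cuts exactly one state of each character in $\cD$, and in particular of each branch character. By Lemma \ref{lem:cover}, $P$ is the only terminal it coarsens. As $A$ is a candidate, the only remaining possibility is that $A$ is a single part of $P$, a contradiction.

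So let $A$ be a $\chi$-set. It either contains or avoids the state of $\chi$ cut by $P$. Since $A$ is also a $P$-set, it either contains or avoids $K(P,\chi)$. If $A=K(P,\chi)$, then (M3) applies. Otherwise $A$ contains a part $D$ of $P$ outside the core. Both $D$ and $A\setminus D$ are nonempty $\chi$-sets, and both are good by Lemma \ref{lem:basic}(b). They are therefore marked, and (M2) applies with the table $\chi$.

\smallskip
The last assertion follows from Lemma \ref{lem:basic}(c).
\end{proof}

\section{Implementing the Test in Linear Time}\label{sec:implementation}

Checking the legality of a single partition directly from the matrix takes time proportional to $nm$. To afford a linear number of such checks, we first compress the matrix.

\subsection{Ordering the Taxa}

Given an ordering of $S$, a \emph{run} of a partition is a maximal interval of consecutive taxa contained in one part. We find an ordering with few runs from a minimum spanning tree in the Hamming metric. The idea of computing along a short spanning tree of the rows of a matrix is due to Bj\"orklund and Lingas \cite{BL01}; see \cite{KLP25} for a randomized output sensitive construction of such trees. We need a deterministic construction without logarithmic factors.

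\begin{lemma}\label{lem:order}
Given a list of $k\geq1$ characters with at most $r$ states, repetitions allowed, one can in time $O(n(n+rk))$ either determine that they are incompatible or order $S$ so that they have at most $4rk$ runs in total.
\end{lemma}

\begin{proof}
Let $d(x,y)$ be the number of characters in the list on which $x$ and $y$ differ, and put $\Lambda=2(r-1)k$. A perfect phylogeny can be labeled so that each character changes on at most $r-1$ edges. Walking around it and applying the triangle inequality shows that, if the list is compatible, every nonempty subset of $S$ has a spanning tree of $d$-length at most $\Lambda$.

We insert the taxa one at a time, maintaining a minimum spanning tree $M$ of those inserted so far. Each edge stores the characters on which its ends differ. If the length of $M$ ever exceeds $\Lambda$, we report incompatibility. A new taxon $x$ is inserted in three steps.

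First, walk around $M$, crossing each edge twice. Maintain the set $\Delta$ of characters on which $x$ differs from the current vertex, as a doubly linked list with a counter and an array of pointers. Initializing $\Delta$ takes time $O(k)$, and on crossing an edge only the characters stored on it need to be examined. This gives the distances from $x$ to all vertices of $M$ in time $O(n+k+\Lambda)$.

Second, compute the new minimum spanning tree. It can be chosen among the edges of $M$ and the edges at $x$, since any other edge is a longest edge of the cycle it closes in $M$. Run Prim's algorithm on these fewer than $2n$ edges, keeping the available edges in buckets $0,\ldots,k$ by length. To find the next tree edge, scan the buckets upward from $0$, discarding edges whose ends have both been reached. Each edge is discarded at most once, and each scan stops at the length of the edge it selects. The new tree has length at most $\Lambda+k$, so this step also takes time $O(n+k+\Lambda)$.

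Third, repeat the walk around the old tree and copy $\Delta$ at each new neighbor of $x$. The copying costs time proportional to the total length of the new edges.

Each insertion thus takes time $O(n+rk)$. Finally, list the taxa in depth first order of $M$. The distances between consecutive taxa sum to at most $2\Lambda$, so the number of runs is at most $k+2\Lambda\leq4rk$.
\end{proof}

\begin{lemma}\label{lem:query}
Suppose $k$ characters are given by their runs, $R$ in total, and $P$ is given by recording the part of each taxon.
\begin{enumerate}
\item[(a)] All states cut by $P$ can be found in time $O(n+R)$.
\item[(b)] If $|P|\leq r$, conflict forests of $P$ can be found in time $O(r(n+R)+r^4k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Number the runs of $P$ and record the number at each taxon. An interval lies in one part exactly when its ends have the same number. A state is uncut exactly when each of its runs lies in one part and these parts coincide.

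(b) For each part, count its taxa in each initial segment of the ordering. From these counts we find the parts meeting a given run in time $O(r)$. So we find the parts meeting each state in total time $O(r(n+R))$.

Now fix a pair $\{a,b\}$ and a character. For each state $t$ such that some other state meets both $a$ and $b$, take a path through the parts meeting $t$. These $O(r^2)$ edges connect the same vertices as all edges of $\Gamma_{ab}$ with this label. Add each of them to $F_{ab}$ unless it closes a cycle. With an array of component names this test takes constant time, and each of the at most $r-1$ additions to $F_{ab}$ takes time $O(r)$. The total over all pairs and characters is $O(r^4k)$.
\end{proof}

\begin{lemma}\label{lem:build}
If $n\leq rm$, one can in time $O(r^5nm)$ either determine that $\cC$ is incompatible or construct a branching tree and the subset $\cC'$.
\end{lemma}

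\begin{proof}
Apply Lemma \ref{lem:order} to $\cC$, in time $O(rnm)$, so that $R\leq4rm$. By Lemma \ref{lem:size}, constructing the branching tree requires fewer than $2n$ applications of Lemma \ref{lem:query}(a), each taking time $O(rm)$. Each of the at most $2rn$ partitions is obtained from its parent in time $O(n)$, by finding the components of the graph $H-s$ in Lemma \ref{lem:excess}. By Lemma \ref{lem:query}(b), the conflict forests take time $O(r^4m)$ for each of at most $2rn$ small terminals.
\end{proof}

\subsection{Evaluating a Table}

Trying all decompositions in (M2) would cost about $3^r$ steps per table. We use instead the fast subset convolution of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK07}. Because the tables are processed simultaneously, we need the fact that their method works in any order compatible with inclusion.

\begin{lemma}\label{lem:convolution}
Let $q\leq r$, and let $f$ be a $\{0,1\}$-valued function on the subsets of $\{1,\ldots,q\}$ with $f(\emptyset)=0$. Suppose its values are revealed one at a time, each set coming after all its proper subsets. Using time $O(r^2)$ per set, one can decide just before $f(I)$ is revealed whether $I$ is a disjoint union of sets $J_1,J_2$ with $f(J_1)=f(J_2)=1$.
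\end{lemma}

\begin{proof}
For each $I$ we store polynomials in a variable $z$, defined for $1\leq j\leq q$ by
\begin{align*}
U_0(I)&=f(I)z^{|I|}, & U_j(I)&=U_{j-1}(I)+[j\in I]\,U_{j-1}(I\setminus\{j\}),\\
V_0(I)&=U_q(I)^2, & V_j(I)&=V_{j-1}(I)-[j\in I]\,V_{j-1}(I\setminus\{j\}).
\end{align*}
Here $[j\in I]$ is $1$ if $j\in I$ and $0$ otherwise. The polynomials have degree at most $2r$ and coefficients of $O(r)$ bits. Those for $I$ can be computed from $f(I)$ and those for its proper subsets in time $O(r^2)$. The recurrences give $U_q(I)=\sum_{J\subseteq I}f(J)z^{|J|}$ and, by inclusion and exclusion,
\[
V_q(I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}U_q(J)^2=\sum_{J_1\cup J_2=I}f(J_1)f(J_2)z^{|J_1|+|J_2|}.
\]
The coefficient of $z^{|I|}$ counts the required disjoint pairs. Since $f(\emptyset)=0$, it does not depend on $f(I)$. We answer the question by computing with the provisional value $f(I)=0$, and recompute the polynomials for $I$ when the true value is revealed.
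\end{proof}

\subsection{Assembling the Algorithm}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Whenever an application of Lemma \ref{lem:order} below reports incompatibility, the input is incompatible and we stop.

\smallskip
\noindent{\bf Step 1. Preprocessing.}
Remove duplicate rows by radix sorting, in time $O(rnm)$. They can be restored at the end as siblings of the retained copies. If at most three taxa remain, any tree is a perfect phylogeny. A perfect phylogeny can be labeled with at most $(r-1)m$ changes, so it has at most $(r-1)m+1$ distinct leaf sequences. We may therefore reject unless $n\leq rm$. Now apply Lemma \ref{lem:build} and form $\cD$. This takes time $O(r^5nm)$, and
\[
|\cD|\leq\min\{m,r^4n\}+1.
\]

\smallskip
\noindent{\bf Step 2. A second ordering.}
Apply Lemma \ref{lem:order} to the list consisting of $\cD$ and one further copy of the branch character of each branch node. This list has length at most $|\cD|+2n$, which is both $O(rm)$ and $O(r^4n)$. The time taken is $O(r^2nm)$, and the number $R$ of runs in the list satisfies
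\[
R=O(r^2m)\qquad\text{and}\qquad R=O(r^5n).
\]

We claim that in this ordering the terminals have $O(r^6n)$ runs in total. Let $x,y$ be consecutive taxa, and let $\delta$ be the number of branch nodes whose character separates them. The nodes whose partitions separate $x$ and $y$ form a subtree containing the root. If $x$ and $y$ share a state $t$ of the branch character at a node, only the child corresponding to $t$ can separate them. So at most $\delta$ nodes have more than one child in this subtree, and at most $1+(r-1)\delta$ terminals separate $x$ and $y$. The values of $\delta$ over all consecutive pairs sum to at most $R$. The terminals therefore have at most $2rn+n+(r-1)R$ runs, proving the claim. These runs are found in time $O(rn^2)=O(r^2nm)$.

\smallskip
\noindent{\bf Step 3. Listing the candidates.}
An \emph{entry} is a table together with a subset of its parts, and it represents the union of those parts. There are $O(2^rr^4n)$ entries. A candidate may be represented in several tables and may be a part of several large terminals, so we must recognize equal sets.

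Encode a set by the increasing list of endpoints of its maximal intervals. For a table with $\rho$ runs, the code and cardinality of each entry are found in time $O(\rho)$. The codes and cardinalities of all parts of a large terminal are found in one pass over its runs. By Step 2, the total time and the total length of the codes are $O(2^rr^6n)$. Strings over $\{1,\ldots,n\}$ can be sorted in time proportional to $n$ plus their number and total length \cite[Section 3.2]{AHU74}. Within the same time bound we thus obtain the distinct candidates, each linked to all its occurrences, and bucket sort them by cardinality.

\smallskip
\noindent{\bf Step 4. Testing legality.}
Parts of large terminals are legal. For each table, compute conflict forests with respect to $\cD$. By Lemma \ref{lem:query}(b) this takes time $O(r^4m)$ per table, and $O(r^8nm)$ in all. Lemma \ref{lem:forest} then decides the legality of each entry in time $O(r^3)$, for a total of $O(2^rr^7n)$.

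\smallskip
\noindent{\bf Step 5. Finding the cores.}
For each large terminal $P$, find its cut states by Lemma \ref{lem:query}(a). Consider $\chi\in\cD$. Each uncut state of $\chi$ lies in one part of $P$, which we find from any one of its taxa. A part lies outside $K(P,\chi)$ exactly when its size equals the total size of the uncut states of $\chi$ inside it. With the sizes of parts and states stored, we find in time $O(r^2)$ the parts outside the core and the entry of the table $\chi$ representing the core. Attach the pair $(P,\chi)$ to that candidate. There are at most $n$ large terminals, so this step takes time $O(n(n+R)+r^2n|\cD|)=O(r^2nm)$.

\smallskip
\noindent{\bf Step 6. Marking.}
Run one copy of the procedure in Lemma \ref{lem:convolution} for each table, with $f$ indicating which entries represent marked sets. Processing candidates by increasing size respects inclusion within every table. To process $A$, first query all tables in which it occurs, which decides (M2). Then decide whether to mark $A$, and reveal the outcome to those tables. The total time for this is $O(2^rr^6n)$.

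For (M3), maintain the number of unmarked parts of each large terminal. A pair $(P,\chi)$ attached to $A$ satisfies (M3) exactly when this number equals the number of unmarked parts of $P$ outside the core. This takes time $O(r)$ to check. Checking all pairs and updating the counters takes time $O(rnm)$.

\smallskip
\noindent{\bf Step 7. Output.}
By Lemma \ref{lem:mark}, there is no perfect phylogeny if $S\setminus\{x_0\}$ is unmarked. Otherwise we decompose this set recursively, using the recorded reason for each mark. For (M2), try the at most $2^r$ decompositions in the relevant table. For (M3), decompose the parts and join them one at a time. The resulting binary tree has $O(n)$ vertices, and attaching $x_0$ gives a perfect phylogeny as in Lemma \ref{lem:basic}(c). This takes time $O(2^rrn)$. To label the internal vertices, find for each character the subtrees spanned by its states, and extend their labels outward by breadth first search. This takes time $O(rnm)$.

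\smallskip
The seven steps together take time $O(r^8nm+2^rr^7n)$, which proves the theorem.
\end{proof}

As in the binary case, a negative answer can be accompanied by a witness.

\begin{corollary}
In time $O(r^8n(m+2^r))$ one can output either a perfect phylogeny or an obstruction set of at most $2r^4n$ characters.
\end{corollary}

\begin{proof}
While more than $2r^4n$ characters remain, apply Lemma \ref{lem:build} to $2r^4n$ of them. If they are found to be incompatible, output them. Otherwise replace them by the subset given by Theorem \ref{thm:subset}, which leaves the legal partitions of the whole collection unchanged. Each round takes time $O(r^9n^2)$, and each replacement removes at least $r^4n$ characters, so the total time is $O(r^5nm)$. Finally apply Theorem \ref{thm:main} to the remaining characters, and output them if they are incompatible.
\end{proof}

\section{Conclusion}

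We have shown that for every fixed number of states the perfect phylogeny problem can be solved in linear time, and that a number of characters linear in the number of taxa carries all the information about the tree. Both results come from Lemma \ref{lem:excess}: branching on a character does not increase the total excess of the partitions.

An exponential dependence on $r$ is to be expected. The reductions from set splitting to betweenness \cite{Op79} and from betweenness to quartet compatibility \cite{St92} have linear size, and a quartet on $n$ taxa is equivalent to a character with $n-2$ states. Under the Exponential Time Hypothesis \cite{IPZ01}, these known reductions rule out a running time of $2^{o(r)}(nm)^{O(1)}$. We do not know whether the base $2$ in Theorem \ref{thm:main} can be lowered.

We have not optimized the polynomial factors in $r$. In particular, it remains to determine the correct dependence on $r$ in Theorem \ref{thm:subset}. The examples of \cite{SVF12}, which have $\lfloor r/2\rfloor\lceil r/2\rceil+1$ characters on $r+2$ taxa, show that the factor $r^4$ cannot be replaced by one that is sublinear in $r$.

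\begin{thebibliography}{99}

\bibitem{AF94} R. Agarwala and D. Fern\'andez-Baca, A polynomial-time algorithm for the perfect phylogeny problem when the number of character states is fixed, \emph{SIAM J. Comput.} 23 (1994), 1216--1224.

\bibitem{AHU74} A. V. Aho, J. E. Hopcroft and J. D. Ullman, \emph{The Design and Analysis of Computer Algorithms}, Addison-Wesley, 1974.

\bibitem{BHKK07} A. Bj\"orklund, T. Husfeldt, P. Kaski and M. Koivisto, Fourier meets M\"obius: fast subset convolution, \emph{Proc. STOC 2007}, 67--74.

\bibitem{BL01} A. Bj\"orklund and A. Lingas, Fast Boolean matrix multiplication for highly clustered data, \emph{Proc. WADS 2001}, LNCS 2125, 258--263.

\bibitem{BFW92} H. L. Bodlaender, M. R. Fellows and T. J. Warnow, Two strikes against perfect phylogeny, \emph{Proc. ICALP 1992}, LNCS 623, 273--283.

\bibitem{Bu71} P. Buneman, The recovery of trees from measures of dissimilarity, in \emph{Mathematics in the Archaeological and Historical Sciences}, Edinburgh University Press, 1971, 387--395.

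\bibitem{DS92} A. Dress and M. Steel, Convex tree realizations of partitions, \emph{Appl. Math. Lett.} 5 (1992), 3--6.

\bibitem{EJM76} G. F. Estabrook, C. S. Johnson and F. R. McMorris, A mathematical foundation for the analysis of cladistic character compatibility, \emph{Math. Biosci.} 29 (1976), 181--187.

\bibitem{FB01} D. Fern\'andez-Baca, The perfect phylogeny problem, in \emph{Steiner Trees in Industry}, Kluwer, 2001, 203--234.

\bibitem{Gu91} D. Gusfield, Efficient algorithms for inferring evolutionary trees, \emph{Networks} 21 (1991), 19--28.

\bibitem{HT11} M. Habib and T.-H. To, On a conjecture of compatibility of multi-states characters, arXiv:1105.1109, 2011.

\bibitem{IJK19} L. van Iersel, M. Jones and S. Kelk, A third strike against perfect phylogeny, \emph{Syst. Biol.} 68 (2019), 814--827; arXiv:1804.07232.

\bibitem{IPZ01} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001), 512--530.

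\bibitem{Ja08} J. Jansson, Perfect phylogeny (bounded number of states), in \emph{Encyclopedia of Algorithms}, Springer, 2008.

\bibitem{KW94} S. Kannan and T. Warnow, Inferring evolutionary history from DNA sequences, \emph{SIAM J. Comput.} 23 (1994), 713--737.

\bibitem{KW97} S. Kannan and T. Warnow, A fast algorithm for the computation and enumeration of perfect phylogenies, \emph{SIAM J. Comput.} 26 (1997), 1749--1763.

\bibitem{KLP25} M. Kowaluk, A. Lingas and M. Persson, Approximate all-pairs Hamming distances and 0-1 matrix multiplication, arXiv:2504.14723, 2025.

\bibitem{LGS} F. Lam, D. Gusfield and S. Sridhar, Generalizing the splits equivalence theorem and four gamete condition: perfect phylogeny on three-state characters, \emph{SIAM J. Discrete Math.} 25 (2011), 1144--1175; arXiv:0905.1417.

\bibitem{Op79} J. Opatrny, Total ordering problem, \emph{SIAM J. Comput.} 8 (1979), 111--114.

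\bibitem{SVF12} B. Shutters, S. Vakati and D. Fern\'andez-Baca, Improved lower bounds on the compatibility of multi-state characters, arXiv:1205.5779, 2012.

\bibitem{St92} M. Steel, The complexity of reconstructing trees from qualitative characters and subtrees, \emph{J. Classification} 9 (1992), 91--116.

\end{thebibliography}

\end{document}
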